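\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Lma}{Lemma}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\theoremstyle{remark}
\newtheorem{Rmk}{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title[Open manifolds without conjugate points]
{Scalar Curvature and Volume Growth of Open Manifolds without Conjugate Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the rigidity theorem of Hopf and Green to open manifolds whose curvature need not be integrable.
Let $M^n$, $n\geq3$, be complete, simply connected and without conjugate points, with $\Ric\geq -K\cdot dist(O,x)^{-2}$.
If the average of the scalar curvature over $B_t(O)$ is at least $-o(t^{-2})$, then either $M$ is flat or its volume grows
at least like $t^{n+\varepsilon}$, where $\varepsilon=\varepsilon(n,K)>0$.
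In particular, such a manifold is $\mathbb{R}^n$ if it has Euclidean volume growth and nonnegative scalar curvature.
If the negative part of $\Ric$ is $o(t^{-2})$ on average, then $M$ is flat with no assumption on the volume.
\end{abstract}

\maketitle

\section{Introduction}

The absence of conjugate points is much weaker than nonpositive curvature, but it still forces the curvature to be nonpositive on average.
E. Hopf \cite{Ho}, for surfaces, and L. W. Green \cite{Gr}, in all dimensions, proved that a closed manifold without conjugate points
has $\int_M R\leq0$, with equality only if it is flat. Here and below $R$ is the scalar curvature.
This article is about the corresponding question for open manifolds:
must a complete manifold without conjugate points be flat if $R$ is nonnegative, pointwise or on average?

The classical answers require very fast decay of the curvature.
Green and R. Gulliver \cite{GG} treated compactly supported perturbations of the Euclidean plane, and C. Croke \cite{Cr91} those of $\mathbb{R}^n$.
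C. Guillarmou, M. Mazzucchelli and L. Tzou \cite{GMT} treated metrics which are asymptotically Euclidean to high order.
After work of N. Innami \cite{In}, F. F. Guimar\~aes \cite{Gu} extended the theorem of Hopf and Green to all complete manifolds on which
the positive or the negative part of the Ricci curvature is integrable.
When the volume growth is Euclidean, integrability corresponds to decay faster than $r^{-n}$, where $r$ is the distance from a fixed point $O$.
By contrast, the gap theorems for manifolds whose curvature has a sign, such as those of R. E. Greene and H. Wu \cite{GW} and of
S. Bando, A. Kasue and H. Nakajima \cite{BKN}, work near the scale invariant rate $r^{-2}$.

We reach this rate, with a sign condition only on the averaged scalar curvature.
Let $M$ be complete, simply connected and without conjugate points, with $n\geq 3$ and $\Ric\geq-Kr^{-2}$ for some constant $K$, which may be large.
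We prove that if
\begin{equation}\label{scal}
\liminf_{t\to\infty}\ \frac{t^2}{\Vol(B_t)}\int_{B_t}R\ \geq\ 0,
\end{equation}
then either $M$ is isometric to $\mathbb{R}^n$, or $\Vol(B_t)\geq t^{n+\varepsilon}$ for all large $t$, with $\varepsilon=\varepsilon(n,K)>0$ (Theorem \ref{main}).
This settles the question, in every dimension $n\geq3$, for simply connected manifolds with lower quadratic Ricci decay and Euclidean volume growth.
No model at infinity and no upper curvature bound is assumed, and the number $0$ in \eqref{scal} cannot be lowered.
We also exclude the second alternative when the negative part of $\Ric$ is small on average (Theorem \ref{gap}).
We do not exclude it in general, so the question for arbitrary complete manifolds is not settled here.

There are also rigidity results in terms of the volume alone.
Croke \cite{Cr92} showed that the universal cover of a closed manifold without conjugate points has asymptotic volume ratio at least one,
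with equality only in the flat case. V. Bangert and P. Emmerich \cite{BE} proved this for all complete planes without conjugate points.
Our proof goes through a volume comparison of this kind. It rests on Santal\'o's formula and on the length of chords, as in \cite{Cr80}.
Chords are also used in the recent proof of Berger's volume conjectures \cite{BV}, and we claim no priority for this part of the argument.

The difficulty is that Hopf's integration with a radial cut-off leaves an error of the same order $t^{n-2}$ as the curvature term.
One can remove this error by giving more weight to the geodesics which pass near $O$, but then the radial Ricci curvature appears next to $R$.
We show that slow volume growth makes $M$ almost conical at suitable scales, so that the radial Ricci curvature disappears in the limit.
This resembles the almost rigidity of volume cones of J. Cheeger and T. H. Colding \cite{CC}, with the count of chords in place of the Bishop-Gromov inequality.

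Section 2 contains the local estimates. In Section 3 we prove the volume comparison and study its almost equality case.
The scalar curvature enters in the last section.
Throughout, $n\geq3$, $r=dist(O,\cdot)$, $\rho=r^2/2$, $B_t=\{r<t\}$, and $A(t)$ is the area of $\partial B_t$.
The letters $c$ and $C$ stand for positive constants which may change from line to line.

\section{The distance function under quadratic Ricci decay}

Let $\cM(n,K)$ be the class of pointed, complete, simply connected $n$-manifolds $(M,O)$ without conjugate points such that
$$\Ric\geq-Kr^{-2}g\quad\text{on }M\setminus\{O\}.$$
This class is invariant under rescaling. If the bound holds outside a compact set, then it holds everywhere with a larger $K$.
On such a manifold every geodesic is minimizing, the injectivity radius is infinite and $\rho$ is smooth.

On the unit tangent bundle $SM$ we use the Liouville measure $d\mu=dvol\,dv$, where $dv$ is the uniform probability measure on each fiber.
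It is invariant under the geodesic flow, whose generator is denoted by $X$.
For a function $f$ on $M$ we have $Xf=df(v)$ and $X^2f=\nabla^2f(v,v)$.
Let $\alpha\in[0,\pi]$ be the angle between $v$ and $\nabla r$. Then
\begin{equation}\label{mom}
r^2\sin^2\alpha=2\rho-(X\rho)^2,\qquad X\big(2f-(Xf)^2\big)=2\,Xf\cdot(g-\nabla^2f)(v,v).
\end{equation}
We need two known results.

\begin{Lma}[E. Hopf \cite{Ho}, L. W. Green \cite{Gr}]\label{green}
On a complete manifold without conjugate points there is a locally bounded Borel field of symmetric endomorphisms $U(v)$ of $v^\perp$, $v\in SM$,
which is smooth along each geodesic and satisfies $U'+U^2+Rm(\cdot,v)v=0$. In particular $u=\tr U$ satisfies
$$Xu+|U|^2+\Ric(v,v)=0 .$$
\end{Lma}

\begin{Lma}[M. T. Anderson and J. Cheeger \cite{AC}; see \cite{HH} for the local form]\label{chart}
Given $n,\lambda$ and $d>0$, there are $\tau\in(0,d/10)$ and $C$ with the following property.
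If $M^n$ is complete, and $\Ric\geq-\lambda g$ and $inj\geq d$ on $B(x,d)$, then there are harmonic coordinates centered at $x$
which map an open subset of $B(x,d)$ onto the Euclidean ball of radius $8\tau$, and in which
$\frac12 I\leq(g_{ab})\leq2I$ and $\|\partial g\|_{L^{2n}}\leq C$.
\end{Lma}

Let $F$ be a smooth function on $SM$ with compact support. Lemma \ref{green} and the invariance of $\mu$ give
$\int F^2(\Ric(v,v)+|U|^2)\,d\mu=2\int uF\,XF\,d\mu$. Since $u^2\leq(n-1)|U|^2$, we obtain Hopf's inequality
\begin{equation}\label{hopf}
\int F^2\Big(\Ric(v,v)+\frac12|U|^2\Big)d\mu\leq2(n-1)\int(XF)^2d\mu .
\end{equation}

\begin{Prop}\label{lap}
If $(M,O)\in\cM(n,K)$, then $|\Delta r|\leq C/r$, and hence $|tA'(t)|\leq CA(t)$, where $C=C(n,K)$.
\end{Prop}

\begin{proof}
Let $x=\gamma(t)$, where $\gamma$ is a unit speed geodesic starting at $O$. The triangle inequality gives
$$\tfrac{3t}{2}-dist\big(\gamma(\tfrac{3t}2),\cdot\big)\ \leq\ r\ \leq\ \tfrac t2+dist\big(\gamma(\tfrac t2),\cdot\big),$$
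with equalities at $x$. Along $\gamma([\frac t2,\frac{3t}2])$ we have $\Ric\geq-4Kt^{-2}g$.
By the Laplacian comparison, both distance functions have Laplacian at most $C/t$ at $x$.
\end{proof}

An \emph{annulus} is a set $\Omega=\{a\leq r\leq b\}$ with $0<a\leq b$, and $S\Omega$ is the part of $SM$ over it.
When an annulus is fixed, constants may depend on $a$ and $b$.
Lemma \ref{chart} with $d=a/2$ gives a radius $\tau$ and a chart at every $x\in\Omega$.
We write $D_x$ for the coordinate ball of radius $2\tau$ and identify it with a fixed ball $D\subset\mathbb{R}^n$.
The metric ball $B(x,\tau)$ lies in the coordinate ball of radius $3\tau/2$.
If the points $x_j\in\Omega$ are $\tau$-separated, then each $D_{x_j}$ meets at most $C$ of the others, by volume counting.
By Proposition \ref{lap}, there are at most $CA(1)$ such points, and $\Vol(\Omega)\leq CA(1)$.

\begin{Prop}\label{cpt}
Fix $0<a\leq b$. For every $(M,O)\in\cM(n,K)$,
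\begin{equation}\label{L1}
\int_\Omega|\Ric|\leq CA(1).
\end{equation}
Moreover, let $(M_i,O_i)\in\cM(n,K)$ and $a\leq r(x_i)\leq b$. Then the functions $\rho_i$ are bounded in $W^{2,2n}(D)$ in the charts $D_{x_i}$.
Along a subsequence, $g_i\to g_\infty$ uniformly, weakly in $W^{1,2n}(D)$ and strongly in $W^{1,2}(D)$,
and $\rho_i\to\rho_\infty$ in $C^1(\overline D)$ and weakly in $W^{2,2n}(D)$.
\end{Prop}

\begin{proof}
If $F$ is a function on $M$, then \eqref{hopf} gives $\int F^2R\leq2(n-1)\int|\nabla F|^2$.
In each chart $\Ric$ is bounded below, so $|\Ric|\leq R+C$.
Thus $\Ric$ is bounded in $L^1$ on the coordinate ball of radius $4\tau$. Summing over a maximal $\tau$-separated set gives \eqref{L1}.

The function $g^{ab}\partial_a\partial_b\rho=\Delta\rho=1+r\Delta r$ is bounded and the coefficients are uniformly H\"older continuous.
So the bound on $\rho_i$ is the interior elliptic estimate. The Sobolev embedding now gives all the stated convergences except the strong one.
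For that one, recall that in harmonic coordinates
\begin{equation}\label{harm}
\partial_k\big(\sqrt{\det g}\,g^{kl}\partial_lg_{ab}\big)=\sqrt{\det g}\,\big(-2\Ric_{ab}+\mathcal{Q}_{ab}(g,\partial g)\big),
\end{equation}
where $\mathcal{Q}$ is quadratic in $\partial g$. The right side is bounded in $L^1$.
Put $e_i=(g_i-g_\infty)_{ab}$, and let $\beta\geq0$ be a cut-off function equal to $1$ on $D$ and supported in the ball of radius $3\tau$.
We may assume that $e_i\to0$ uniformly and weakly in $W^{1,2n}$ on that ball. Testing \eqref{harm} with $\beta e_i$ gives
$$\int\beta\sqrt{\det g_i}\;g_i^{kl}\,\partial_l(g_i)_{ab}\,\partial_ke_i\to0 .$$
By weak convergence the same holds with $(g_\infty)_{ab}$ in place of $(g_i)_{ab}$. Subtracting, we get $\int\beta|\partial e_i|^2\to0$.
\end{proof}

The next proposition reads off the geometry of these local limits from the geodesic flow.

\begin{Prop}\label{lim}
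Consider a convergent sequence of charts as in Proposition \ref{cpt}.

{\rm(a)} Suppose that there are flow invariant Borel functions $P_i$ on $SM_i$ such that
$\int_{SD_{x_i}}\min\{1,|P_i-r\sin\alpha|\}\,d\mu\to0$. Then $\nabla^2\rho_\infty=g_\infty$ almost everywhere on $D$.

{\rm(b)} If $\int_{SD_{x_i}}|U|^2d\mu\to0$, then $g_\infty$ is smooth and Ricci flat on $D$.
\end{Prop}

\begin{proof}
(a) Let $f_i=r^2\sin^2\alpha$ and choose a constant $C_1\geq\sup_i\sup_{SD_{x_i}}f_i$. Then $f_i-\min\{P_i^2,C_1\}\to0$ in $L^2$.
Let $\psi(x,v)$ be a smooth function with compact support in $D\times\mathbb{R}^n$, restricted to $SM_i$.
The functions
$$X\psi=v^a\partial_{x^a}\psi-\Gamma^a_{kl}v^kv^l\partial_{v^a}\psi$$
are bounded in $L^2$, and $\int\min\{P_i^2,C_1\}X\psi\,d\mu=0$ by invariance. Hence $\int\psi Xf_i\,d\mu\to0$. By \eqref{mom}, this says that
$$\int\psi\;d\rho_i(v)\;(g_i-\nabla^2\rho_i)(v,v)\,d\mu\to0 .$$
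The Hessians $\nabla^2\rho_i$ converge weakly in $L^2$ to $\nabla^2\rho_\infty$, and the fiber integrals $\int\psi\,d\rho_i(v)v^av^b\,dv$ converge uniformly.
As $\psi$ is arbitrary, $d\rho_\infty(v)\,(g_\infty-\nabla^2\rho_\infty)(v,v)=0$ for almost every $(x,v)$.
Since $|\nabla\rho_\infty|^2=2\rho_\infty>0$, the claim follows.

(b) For a smooth symmetric tensor $T$ with compact support in $D$, Lemma \ref{green} gives
\begin{align*}
\frac1{n(n+2)}\int\big\langle 2T+(\tr T)g,\Ric\big\rangle\,dvol&=\int T(v,v)\Ric(v,v)\,d\mu\\
&=\int\big(u\,(\nabla_vT)(v,v)-|U|^2\,T(v,v)\big)d\mu .
\end{align*}
Let $S$ be a symmetric tensor whose components $S^{ab}$ are fixed smooth functions with compact support.
On $M_i$ take $T=\frac12S-\frac{\tr S}{2(n+2)}g_i$, so that $2T+(\tr T)g_i=S$.
Then $T$ is bounded and $\nabla T$ is bounded in $L^2$. Therefore $\int S^{ab}\Ric_{ab}\,dvol\to0$.
By the strong $W^{1,2}$ convergence, $g_\infty$ is a weak solution of \eqref{harm} with $\Ric=0$.
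Since $g_\infty\in W^{1,2n}$, it is smooth by elliptic regularity. The coordinates are still harmonic, so $g_\infty$ is Ricci flat.
\end{proof}

\section{Volume estimates for manifolds without conjugate points}

Let $\sigma$ be the volume of the unit sphere $\mathbb{S}^{n-1}$, and define $\varphi$ by
$$A(t)=\sigma\varphi(t)^{n-1}.$$
Then $\varphi(t)/t\to1$ as $t\to0$. On the rotationally symmetric metric with the same areas, $Q=\varphi(r)\sin\alpha$ is constant along geodesics.
We compare $Q$ with a function which is constant along the geodesics of $M$.

Put $\kappa=\int|\cos\alpha|\,dv$. On each fiber $\alpha$ has density $\frac{(n-1)\kappa}{2}\sin^{n-2}\alpha$, so that
\begin{equation}\label{cap}
\int_{\{\sin\alpha\leq y\}}|\cos\alpha|\,dv=\kappa y^{n-1}\qquad(0\leq y\leq1).
\end{equation}
All geodesics are minimizing, so the geodesic flow is free and proper, and $d\mu=d\nu\,dt$ for a smooth measure $\nu$ on the manifold of oriented geodesics.
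We identify a set $E$ of geodesics with the set of their velocity vectors. Santal\'o's formula \cite{Sa} states that
\begin{equation}\label{sant}
\int_E\#(\gamma\cap\partial B_t)\,d\nu(\gamma)=\int_{\partial B_t}\int 1_E\,|\cos\alpha|\,dv\,dA .
\end{equation}
We call the right side the \emph{flux} of $E$ through $\partial B_t$, for any Borel set $E\subset SM$.

Let $\delta(\gamma)=\min r\circ\gamma$ and $N(t)=\nu\{\delta<t\}$. The geodesics tangent to a given sphere form a null set, so $N$ is continuous.
A geodesic with $\delta<t$ meets $\partial B_t$ at least twice, so $N(t)\leq\frac\kappa2A(t)$. Define the flow invariant function $P\geq0$ by
$$\tfrac{\kappa\sigma}2\,P(\gamma)^{n-1}=N(\delta(\gamma)).$$
Then
\begin{equation}\label{Pup}
P\leq\varphi(t)\quad\text{on all vectors over }\overline{B_t}.
\end{equation}
For $p>0$ let $E_p=\{P\leq p\}$ and $E_p^*=\{Q\leq p\}$, and measure their symmetric difference by
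$$\mathcal{D}(p)=\int_{E_p\triangle E^*_p}\frac{|Q^2-p^2|}{2\varphi(r)^2}\,d\mu .$$
Finally, put
\begin{gather*}
H(y)=(n-1)\int_0^1z^{n-2}\Big(y-\sqrt{(y^2-z^2)_+}\Big)dz,\\
\Theta(p)=\int_0^\infty H\Big(\frac{\varphi(t)}p\Big)\frac{dt}{\varphi(t)},\qquad \Theta_0=\int_0^\infty H(y)\frac{dy}y .
\end{gather*}
The kernel $H(y)$ is comparable to $\min\{y,1/y\}$. If lengths are multiplied by a constant, and $p$ with them, then $\Theta$ does not change.
On $\mathbb{R}^n$ we have $\Theta\equiv\Theta_0$.

\begin{Thm}\label{mono}
Let $M$ be complete, simply connected and without conjugate points. Then for $0<p_1<p_2$,
$$\Theta(p_2)+\frac1{\kappa\sigma}\int_{p_1}^{p_2}\frac{\mathcal{D}(p)}{p^{n+1}}\,dp\ \leq\ \Theta(p_1)\ \leq\ \Theta_0 .$$
\end{Thm}

\begin{proof}
Step 1. We compare the fluxes. Let $m_p=\frac{\kappa\sigma}2p^{n-1}$.
Since $N$ is continuous, $\nu(E_p)\leq m_p$, with equality if $N$ exceeds $m_p$ somewhere.
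If $N(t)\leq m_p$, then $E_p$ contains every vector over $\partial B_t$.
If $N(t)>m_p$, then every geodesic in $E_p$ has $\delta<t$, and by \eqref{sant} the flux of $E_p$ is at least $2m_p$.
In both cases it is at least $\kappa\sigma\min\{p,\varphi(t)\}^{n-1}$. By \eqref{cap}, this number is the flux of $E_p^*$.

Step 2. We compare the measures. If $\varphi(t)\leq p$, both sets contain every vector over $\partial B_t$, by \eqref{Pup}.
If $\varphi(t)>p$, put $\lambda=(1-p^2/\varphi(t)^2)^{1/2}$, so that $E_p^*=\{|\cos\alpha|\geq\lambda\}$ over $\partial B_t$.
With all integrals taken over the vectors based on $\partial B_t$, Step 1 gives
$$\int(1_{E_p}-1_{E_p^*})\geq\int(1_{E_p}-1_{E^*_p})\Big(1-\frac{|\cos\alpha|}\lambda\Big)
=\int_{E_p\triangle E_p^*}\Big|1-\frac{|\cos\alpha|}\lambda\Big| .$$
The last integrand is at least $\frac12|\lambda^2-\cos^2\alpha|=|Q^2-p^2|/(2\varphi^2)$.
Let $\mathcal{D}_T$ and $\Theta_T$ be the parts of the integrals $\mathcal{D}$ and $\Theta$ which come from radii less than $T$. Integrating in $t$, we find
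$$\mu(E_p\cap SB_T)\geq\mu(E_p^*\cap SB_T)+\mathcal{D}_T(p).$$
A minimizing geodesic spends time at most $2T$ in $B_T$. So the left side is at most $2Tm_p=\kappa\sigma p^{n-1}T$.
On the other hand, the substitution $z=\varphi\sin\alpha/p$ gives
$\mu(E_p^*\cap SB_T)=\kappa\sigma p^{n-1}\int_0^TG(\varphi(t)/p)\,dt$, where
$$G(y)=(n-1)\int_0^{\min\{1,y\}}\frac{z^{n-2}\,dz}{\sqrt{1-z^2/y^2}}=1-H'(y).$$
Therefore
\begin{equation}\label{chord}
\int_0^T\Big(1-G\Big(\frac{\varphi(t)}p\Big)\Big)dt\ \geq\ \frac{\mathcal{D}_T(p)}{\kappa\sigma p^{n-1}}\ \geq\ 0 .
\end{equation}

Step 3. The left side of \eqref{chord} equals $-p^2\Theta_T'(p)$.
On $(0,T]$ the function $\varphi(t)$ is comparable to $t$, so the substitution $t=py$ and dominated convergence show that $\Theta_T(p)\to\Theta_0$ as $p\to0$.
This proves the statement for $\Theta_T$ and $\mathcal{D}_T$. Let $T\to\infty$ and use monotone convergence.
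\end{proof}

Under the Ricci bound, $\Theta$ controls the area of each single sphere.

\begin{Prop}\label{area}
Let $(M,O)\in\cM(n,K)$. For $0<t\leq T$, with constants depending only on $n$ and $K$,
\begin{gather*}
c\,\frac t{\varphi(t)}\leq\Theta(\varphi(t))\leq C\frac t{\varphi(t)},\qquad \frac{\varphi(T)}T\geq c\,\frac{\varphi(t)}t,\\
\varphi(t)\geq ct,\qquad c\,tA(t)\leq\Vol(B_t)\leq C\,tA(t).
\end{gather*}
\end{Prop}

\begin{proof}
By Proposition \ref{lap}, the values of $\varphi$ at comparable radii are comparable. This gives the lower bounds for $\Theta(\varphi(t))$ and $\Vol(B_t)$.

Let $m=\min_{[t,T]}\varphi=\varphi(t')$. We have $G\geq0$, and $G(y)\geq1+cy^{-2}$ for $y\geq1$. So \eqref{chord} with $p=m$ yields
$$\int_t^T\frac{m^2}{\varphi^2}\leq Ct .$$
If $t'\geq2t$, the part of this integral over $[t'/2,t']$ is at least $ct'$. Hence $t'\leq Ct$ in every case, and $m\geq c\varphi(t)$. It follows that
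$$\varphi(T)\geq c\varphi(t)\quad\text{for }T\geq t,\qquad\int_t^\infty\varphi^{-2}\leq\frac{Ct}{\varphi(t)^2}.$$
The first inequality gives the upper bound for $\Vol(B_t)$.
The second gives the upper bound for $\Theta(\varphi(t))$, if we use $H(y)\leq y$ on $(0,t)$ and $H(y)\leq C/y$ on $(t,\infty)$.
Since $H(y/c)\leq CH(y)$, Theorem \ref{mono} gives
$$\frac{T}{\varphi(T)}\leq C\,\Theta(\varphi(T))\leq C\,\Theta(c\varphi(t))\leq C\,\Theta(\varphi(t))\leq C\frac t{\varphi(t)}.$$
Letting $t\to0$ we get $\varphi(T)\geq cT$.
\end{proof}

For a sequence $(M_i,O_i)\in\cM(n,K)$ we write
$$p_i=\varphi_i(1),\qquad A_i=\sigma p_i^{n-1}.$$
Thus $A_i$ is the area of the sphere of radius one. We do not assume that it is bounded, and errors will be measured relative to it.
We call the sequence \emph{almost conical} if $\Theta_i(yp_i)/\Theta_i(p_i)\to1$ for every $y>0$.

\begin{Thm}\label{cone}
For an almost conical sequence, $\varphi_i(t)/p_i\to t$ locally uniformly on $(0,\infty)$, and $p_i\Theta_i(p_i)\to\Theta_0$.
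Moreover, for every fixed annulus $\Omega$,
\begin{equation}\label{cons}
\int_{S\Omega}\min\big\{1,|P_i/p_i-r\sin\alpha|\big\}\,d\mu=o(A_i).
\end{equation}
\end{Thm}

\begin{proof}
A hat will denote division by $p_i$. By Proposition \ref{lap}, along a subsequence $\hat\varphi_i$ converges locally uniformly to a positive continuous function
$\varphi_\infty$ with $\varphi_\infty(1)=1$. It suffices to treat such subsequences.

Step 1. We show that for every $\eta\in(0,1)$,
\begin{equation}\label{PQ}
\mu\big(S\Omega\cap\{|\hat P_i-\hat Q_i|\geq\eta\}\big)=o(A_i).
\end{equation}
Choose $L\geq3/\eta$ with $\hat\varphi_i+1\leq L$ on $\Omega$ for all $i$.
By Proposition \ref{area}, $\Theta_i(p_i)\leq C/p_i$, so $\Theta_i(p_i/L)-\Theta_i(Lp_i)=o(1/p_i)$. Theorem \ref{mono} now gives
$$\int_{1/L}^L\mathcal{D}_i(yp_i)\,dy=o(p_i^{n-1})=o(A_i).$$
Take a vector in the set \eqref{PQ}, and the interval of length $\eta$ which starts at $\hat Q_i$ and points towards $\hat P_i$.
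For $y$ in the middle third of this interval, we have $y\in[1/L,L]$ and $|\hat Q_i^2-y^2|\geq\eta^2/9$, and the vector lies in $E_{yp_i}\triangle E^*_{yp_i}$.
So \eqref{PQ} follows from Fubini's theorem.

Step 2. The function $\varphi_\infty$ is nondecreasing. Indeed, suppose that $t_1<t_2$ and $\varphi_\infty(t_1)>\varphi_\infty(t_2)$.
The vectors with $r$ close to $t_1$ and $\alpha$ close to $\pi/2$ have measure at least $cA_i$.
On them $\hat Q_i$ is close to $\varphi_\infty(t_1)$, while $\hat P_i\leq\hat\varphi_i(t_2)$ by \eqref{Pup}. This contradicts \eqref{PQ}.

Step 3. We identify $\varphi_\infty$. For every $y>0$,
\begin{equation}\label{conv}
p_i\Theta_i(yp_i)=\int_0^\infty H\Big(\frac{\hat\varphi_i}y\Big)\frac{dt}{\hat\varphi_i}\ \longrightarrow\ \int_0^\infty H\Big(\frac{\varphi_\infty}y\Big)\frac{dt}{\varphi_\infty}.
\end{equation}
The convergence is dominated: the integrand is at most $1/y$, and for $t\geq1$ it is at most $Cy/t^2$, because $\hat\varphi_i(t)\geq ct$ there.
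By assumption the limit does not depend on $y$.
Let $m$ be the image of the measure $dt/\varphi_\infty$ under $\log\varphi_\infty$, and let $k(x)=H(e^x)$.
Then $\int k(x-z)\,dm(x)$ is a finite constant, independent of $z\in\mathbb{R}$. Since $k$ is positive and continuous, $m([z,z+1])$ is bounded.

The function $k$ is integrable, and its Fourier transform has no zeros. To see this, put $H_0(y)=y-\sqrt{(y^2-1)_+}$.
The integral $\int_1^\infty H_0(y)y^{s-1}dy$ is holomorphic for $\operatorname{Re}s<1$.
For $\operatorname{Re}s<-1$ it equals $-\frac1{s+1}-\frac12\mathrm{B}(\frac32,-\frac{s+1}2)$, where $\mathrm{B}$ is the Beta function.
We continue this identity analytically, add $\int_0^1y^sdy$, and use $H(y)=(n-1)\int_0^1z^{n-1}H_0(y/z)dz$. The result is
$$\int_0^\infty H(y)y^{s-1}dy=-\frac{n-1}{n+s}\cdot\frac{\sqrt\pi\;\Gamma(-\frac{s+1}2)}{4\,\Gamma(1-\frac s2)}\qquad(|\operatorname{Re}s|<1),$$
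which does not vanish on the imaginary axis.

Choose $c_0>0$ so that $m-c_0\,dx$ annihilates all translates of $k$.
The convolution of $m-c_0\,dx$ with any continuous function of compact support is a bounded function with the same property.
By Wiener's theorem \cite[Chapter 9]{Ru}, the translates of $k$ span a dense subspace of $L^1(\mathbb{R})$, so this convolution vanishes.
Hence $m=c_0\,dx$, which means that $\{t:\varphi_\infty(t)\leq y\}$ has length $c_0y$ for all $y$.
With Step 2 and $\varphi_\infty(1)=1$ we get $\varphi_\infty(t)=t$.
Now \eqref{conv} gives $p_i\Theta_i(p_i)\to\Theta_0$, and \eqref{PQ} gives \eqref{cons}.
\end{proof}

\section{Blow-down sequences and the scalar curvature}

We first show that an almost conical sequence whose scalar curvature is almost nonnegative on average has the Euclidean value of $\Theta$ in the limit.

\begin{Thm}\label{seq}
Let $(M_i,O_i)\in\cM(n,K)$ be almost conical. Suppose that
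\begin{equation}\label{seqscal}
\int_{B_t}R\geq-o(A_i)
\end{equation}
uniformly for $t$ in each compact subset of $(0,\infty)$. Then $\Theta_i(p_i)\to\Theta_0$.
\end{Thm}

\begin{proof}
We omit the index $i$ where no confusion can arise, and write $\omega=\min\{1,|P_i/p_i-r\sin\alpha|\}$.

Step 1. We replace $\rho$ by a function with a better Hessian. We claim that for every annulus $\Omega$ there are smooth functions $f=f_i$ on $M_i$ with
\begin{equation}\label{smooth}
\sup_\Omega\big(|f-\rho|+|\nabla f-\nabla\rho|\big)\to0,\qquad\int_\Omega|\nabla^2f-g|^2=o(A_i).
\end{equation}
Fix $\eta\in(0,1)$. Call $x\in\Omega$ \emph{good} if there is a smooth function $f_x$ on $D_x$ with
$$\sup_{D_x}\big(|f_x-\rho|+|\nabla f_x-\nabla\rho|\big)\leq\eta,\qquad\int_{D_x}|\nabla^2f_x-g|^2\leq\eta .$$
There is $\eta'>0$, independent of $i$ and $x$, such that $x$ is good whenever $\int_{SD_x}\omega\,d\mu\leq\eta'$.
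Otherwise we would have a sequence of points which are not good and for which this integral tends to zero.
By Propositions \ref{cpt} and \ref{lim}(a), their charts subconverge to a limit with $\nabla^2\rho_\infty=g_\infty$.
Fix a smooth function on $\overline D$ which is very close to $\rho_\infty$ in $W^{2,2n}(D)$.
The Christoffel symbols converge strongly in $L^2$, so this function serves as $f_x$ for all late terms of the subsequence. This is a contradiction.

Now let $\{x_j\}$ be a maximal $\tau$-separated set in $\Omega$. By \eqref{cons}, all but $o(A_i)$ of these points are good.
Put $f_{x_j}=\rho$ at the remaining ones, where $\int_{D_{x_j}}|\nabla^2\rho-g|^2\leq C$ by Proposition \ref{cpt}.
From a fixed bump function in the charts we obtain smooth functions $\psi_j\geq0$, supported in $D_{x_j}$, such that $\sum\psi_j=1$ near $\Omega$,
$\psi_j+|\nabla\psi_j|\leq C$ and $\int|\nabla^2\psi_j|^2\leq C$.
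Let $f=\rho+\sum\psi_j(f_{x_j}-\rho)$. On $\Omega$ it is $C\eta$-close to $\rho$ in $C^1$, and
$$|\nabla^2f-g|\leq\sum_j\Big(\psi_j|\nabla^2f_{x_j}-g|+2\eta|\nabla\psi_j|+\eta|\nabla^2\psi_j|\Big).$$
The charts have bounded overlap, so $\int_\Omega|\nabla^2f-g|^2\leq C\eta A_i+o(A_i)$. Letting $\eta\to0$ slowly as $i\to\infty$ proves \eqref{smooth}.

Step 2. We show that for every smooth function $w$ with compact support in $(0,\infty)$,
\begin{equation}\label{radial}
\int w(r)\Ric(\nabla r,\nabla r)=o(A_i).
\end{equation}
Let $\beta=w(r)/r^2$, and take $f$ from Step 1 for an annulus containing the support of $\beta$.
By \eqref{L1} and \eqref{smooth}, the left side of \eqref{radial} differs by $o(A_i)$ from $\int\beta\Ric(\nabla f,\nabla f)$. Bochner's formula gives
\begin{align*}
\int\beta\Ric(\nabla f,\nabla f)
&=\int\Big(\beta\big((\Delta f)^2-|\nabla^2f|^2\big)+\Delta f\,\langle\nabla\beta,\nabla f\rangle-\nabla^2f(\nabla\beta,\nabla f)\Big)\\
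&=(n-1)\int\big(n\beta+\langle\nabla\beta,\nabla f\rangle\big)+o(A_i)\\
&=(n-1)\int\beta\,(n-\Delta f)+o(A_i)\ =\ o(A_i).
\end{align*}

Step 3. We show that, for $\Omega_0=\{\frac12\leq r\leq2\}$,
\begin{equation}\label{Usmall}
\int_{S\Omega_0}|U|^2d\mu=o(A_i).
\end{equation}
Fix $0<\eta<\frac14$ and $\Lambda>2$. Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ on $[0,\eta]$, $\zeta=1$ on $[2\eta,\infty)$ and $\zeta'\leq2/\eta$.
Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,\Lambda]$, $\chi=0$ on $[2\Lambda,\infty)$ and $|\chi'|\leq2/\Lambda$.
Take $f$ from Step 1 for $\Omega=\{\eta\leq r\leq2\Lambda\}$. We apply \eqref{hopf} to
$$F=\chi(r)\exp\big(-\tfrac14\zeta(r)\,q\big),\qquad q=2f-(Xf)^2 .$$
By \eqref{mom} and \eqref{smooth}, $q-r^2\sin^2\alpha\to0$ uniformly on $S\Omega$, and $\int_{S\Omega}(Xq)^2d\mu=o(A_i)$. We have
$$XF=e^{-\zeta q/4}\Big(\chi'\cos\alpha-\tfrac14\chi\,\zeta'q\cos\alpha-\tfrac14\chi\,\zeta\,Xq\Big).$$
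By Theorem \ref{cone}, the area of $\partial B_t$ divided by $A_i$ tends to $t^{n-1}$. Also $\int e^{-\frac12t^2\sin^2\alpha}dv\leq C(n)\,t^{1-n}$. Hence
\begin{equation}\label{cost}
\limsup_{i\to\infty}\frac1{A_i}\int(XF)^2d\mu\leq C(n)\Big(\frac1\Lambda+\eta^{n+2}\Big).
\end{equation}

Next, let $W=\chi(r)^2\exp(-\frac12\zeta(r)r^2\sin^2\alpha)$. The difference $F^2-W$ is supported over $\Omega$ and tends to zero uniformly.
By \eqref{L1} and integration over the fibers,
$$\int F^2\Ric(v,v)\,d\mu=\int\Big(w_1(r)R+w_2(r)\Ric(\nabla r,\nabla r)\Big)+o(A_i),$$
where
$$w_1=\int W\,\frac{\sin^2\alpha}{n-1}\,dv,\qquad w_2=\int W\Big(\cos^2\alpha-\frac{\sin^2\alpha}{n-1}\Big)dv .$$
These are smooth functions of $r$ which do not depend on $i$. Both vanish for $r\geq2\Lambda$, and $w_1=1/n$, $w_2=0$ for $r\leq\eta$.
So the term containing $w_2$ is $o(A_i)$, by \eqref{radial}.
For fixed $\alpha$ the weight $W$ is nonincreasing in $r$, so $w_1'\leq0$. Therefore \eqref{seqscal} gives
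$$\int w_1(r)R=\int_\eta^{2\Lambda}\big(-w_1'(t)\big)\Big(\int_{B_t}R\Big)dt\geq-o(A_i).$$
On $S\Omega_0$ we have $F^2\geq e^{-3}$ for large $i$. Thus \eqref{hopf} and \eqref{cost} yield
$$\limsup_{i\to\infty}\frac1{A_i}\int_{S\Omega_0}|U|^2d\mu\leq C(n)\Big(\frac1\Lambda+\eta^{n+2}\Big).$$
Let $\Lambda\to\infty$ and $\eta\to0$ to obtain \eqref{Usmall}.

Step 4. We bound the area of $\Sigma_i=\partial B_1\subset M_i$.
Take the charts of the annulus with $a=b=1$, which lie in $\Omega_0$, and a maximal $\tau$-separated set $\{x_j\}$ in $\Sigma_i$.
It has at least $cA_i$ points, because the balls $B(x_j,2\tau)$ cover $\{1\leq r\leq1+\tau\}$.
Join two of these points by an edge when their sets $D_{x_j}$ intersect. This graph has uniformly bounded degree. Put
$$e_j=\int_{SD_{x_j}}\big(|U|^2+\omega\big)\,d\mu .$$
By \eqref{cons} and \eqref{Usmall}, the mean of the $e_j$ tends to zero.
Since the degree is bounded, so does the mean of their sums over graph balls of any fixed radius.
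By a diagonal choice, there are vertices $y_i\in\Sigma_i$ such that the sum of the $e_j$ over the graph ball of any fixed radius about $y_i$ tends to zero.

Consider charts at bounded graph distance from $y_i$. By Proposition \ref{lim}, each of their limits is smooth and Ricci flat, with
$\nabla^2\rho_\infty=g_\infty$ and $|\nabla\rho_\infty|^2=2\rho_\infty$.
So it is locally a cone $dr^2+r^2\bar g$, where $r=\sqrt{2\rho_\infty}$ and $\bar g$ is the metric induced on $\{r=1\}$.
As the cone is Ricci flat, $\Ric_{\bar g}=(n-2)\bar g$.

The functions $\rho_i$ have uniform $C^{1,1/2}$ bounds in the charts, and $|\nabla\rho_i|=1$ on $\Sigma_i$.
Hence near each of its points $\Sigma_i$ is a graph over a disc of fixed size, with uniform $C^{1,1/2}$ bounds.
By Proposition \ref{cpt}, the induced metrics subconverge uniformly on these discs.
It follows that $(\Sigma_i,y_i)$, with the intrinsic distance and the area measure, subconverges in the pointed measured Gromov-Hausdorff sense
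to a complete length space $Z$ which is locally isometric to the smooth metrics $\bar g$ above.
Distance preserving maps between smooth metrics are smooth. So $Z$ is a complete Riemannian $(n-1)$-manifold with Ricci curvature $n-2>0$,
and the limit measure is its volume.

By the theorems of Myers and Bishop, $Z$ is compact and $\Vol(Z)\leq\sigma$.
The $\Sigma_i$ are connected, so their diameters stay bounded and $A_i\to\Vol(Z)$ along the subsequence.
The argument applies to every subsequence, whence $\limsup p_i\leq1$.
Since $p_i\Theta_i(p_i)\to\Theta_0$ and $\Theta_i\leq\Theta_0$, the theorem follows.
\end{proof}

We can now prove the main result.

\begin{Thm}\label{main}
For every $n\geq3$ and $K\geq0$ there is $\varepsilon=\varepsilon(n,K)>0$ with the following property.
Let $M^n$ be complete, simply connected and without conjugate points, and suppose that
$$\Ric\geq-Kr^{-2}g\qquad\text{and}\qquad\liminf_{t\to\infty}\frac{t^2}{\Vol(B_t)}\int_{B_t}R\geq0 .$$
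Then either $M$ is isometric to $\mathbb{R}^n$, or $\Vol(B_t)\geq t^{n+\varepsilon}$ for all large $t$.
\end{Thm}

\begin{proof}
Step 1. Let $\Theta(\infty)$ be the limit of the monotone function $\Theta$. We show that $M$ is Euclidean if $\Theta(\infty)>0$.
Let $t_i\to\infty$ and $M_i=(M,t_i^{-2}g)$. Since $\varphi(t_i)\to\infty$, we have $\Theta_i(yp_i)=\Theta(y\varphi(t_i))\to\Theta(\infty)$ for every $y>0$.
So the sequence is almost conical. Condition \eqref{seqscal} follows from \eqref{scal} and Propositions \ref{lap} and \ref{area}.
By Theorem \ref{seq}, $\Theta(\infty)=\Theta_0$, and by Theorem \ref{mono}, $\Theta$ is constant.

Consequently the constant sequence $M_i=M$ is almost conical.
Theorem \ref{cone} shows that $\varphi$ is linear, hence $\varphi(t)=t$, and that $P=r\sin\alpha$ almost everywhere.
So the smooth function $2\rho-(X\rho)^2$ is invariant under the geodesic flow, and \eqref{mom} gives $\nabla^2\rho=g$.
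The normal Jacobi fields which vanish at $O$ therefore satisfy $J'=J/r$, and $\exp_O$ is an isometry.

Step 2. Suppose that no $\varepsilon$ works. Then for every $i\geq2$ there is a non-Euclidean $M_i$ which satisfies the hypotheses and has
$\Vol(B_t)<t^{n+1/i}$ for arbitrarily large $t$. By Step 1, $\Theta_i(\infty)=0$.
At such radii, Proposition \ref{area} gives $ct\leq\varphi_i(t)\leq Ct^{1+1/i}$. Hence $\Theta_i(p)\geq cp^{-1/i}$ for arbitrarily large $p$.
It follows that
$$\Theta_i(ip)\geq i^{-4/i}\,\Theta_i(p/i)$$
for arbitrarily large $p$, since otherwise iteration would give $\Theta_i(p)=O(p^{-2/i})$.
Choose such a value $p=\varphi_i(t_i)$, so large that $\Theta_i(p)\leq1/i$ and
$$\frac{t^2}{\Vol(B_t)}\int_{B_t}R\geq-\frac1i\qquad\text{for all }t\geq t_i/i .$$
Rescale $M_i$ so that $t_i=1$. Since $i^{-4/i}\to1$ and $\Theta_i$ is monotone, the rescaled sequence is almost conical. It also satisfies \eqref{seqscal}.
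But $\Theta_i(p_i)\to0$, which contradicts Theorem \ref{seq}.
\end{proof}

Let $\Ric_-\geq0$ be the negative part of the lowest eigenvalue of the Ricci tensor.
If it is small on average, the second alternative does not occur.

\begin{Thm}\label{gap}
There is $\varepsilon'=\varepsilon'(n,K)>0$ such that every $(M,O)\in\cM(n,K)$ which satisfies \eqref{scal} and
$$\limsup_{t\to\infty}\frac{t^2}{\Vol(B_t)}\int_{B_t}\Ric_-\ <\ \varepsilon'$$
is isometric to $\mathbb{R}^n$. In particular, $(M,O)\in\cM(n,K)$ is isometric to $\mathbb{R}^n$ as soon as the average of $\Ric_-$ over $B_t$ is $o(t^{-2})$.
\end{Thm}

\begin{proof}
We use a computation of P. Petersen and G. Wei \cite{PW}. Let $h=(\Delta r-\frac{n-1}r)_+$, and let $\theta$ be the volume density in polar coordinates at $O$.
Along each ray, $\theta'=\theta\,\Delta r$, and the Riccati inequality gives $h'+\frac{2h}r+\frac{h^2}{n-1}\leq\Ric_-$ almost everywhere. Hence
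$$(h^n\theta)'+\frac{n+1}r\,h^n\theta\leq n\,h^{n-1}\Ric_-\,\theta .$$
By Proposition \ref{lap}, $h\leq C/r$. Multiplying by $r^{n+1}$ and integrating, we get
$$t^{n+1}\int_{\partial B_t}h^n\leq Ct^2\int_{B_t}\Ric_-\leq C\varepsilon'\,tA(t)$$
for large $t$, where we used Proposition \ref{area}. By H\"older's inequality,
$$\frac{tA'(t)}{A(t)}\leq n-1+(C\varepsilon')^{1/n}.$$
If $(C\varepsilon')^{1/n}\leq\varepsilon/2$, then $\Vol(B_t)=O(t^{n+\varepsilon/2})$ and Theorem \ref{main} applies.
The last statement follows because $R\geq-n\Ric_-$.
\end{proof}

\begin{Rmk}
By Proposition \ref{area}, the average of $r^{-2}$ over $B_t$ is at most $C(n)t^{-2}$ on every manifold in $\cM(n,1)$.
So Theorem \ref{gap} gives a constant $K_0(n)>0$ such that a complete simply connected manifold without conjugate points,
with $R\geq0$ and $\Ric\geq-K_0r^{-2}g$, is flat.
\end{Rmk}

The constant $0$ in \eqref{scal} is optimal. Take $g=dr^2+\varphi(r)^2g_{\mathbb{S}^{n-1}}$, where $\varphi$ is smooth and convex,
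$\varphi(r)=r$ near $0$, and $\varphi'=1+\eta$ for large $r$.
This metric has nonpositive sectional curvature, so it has no conjugate points. Its curvature decays quadratically and its volume growth is Euclidean.
It is not flat, and
$$\lim_{t\to\infty}\frac{t^2}{\Vol(B_t)}\int_{B_t}R=-n(n-1)\Big(1-\frac1{(1+\eta)^2}\Big),$$
which is arbitrarily close to zero when $\eta>0$ is small.

\end{document}
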